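\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Adm}{Adm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{firstmain}{First main result}
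\newtheorem*{secondmain}{Second main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\step}[1]{\smallbreak\noindent\textbf{Step #1.}}

\title[Phases of 1D mixed-state fixed points]{Phases of 1D mixed-state renormalization fixed points and tensor functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every unitary fusion category gives a renormalization fixed point of one-dimensional mixed states, the boundary state of its string-net model. We determine the phase diagram of these states under shallow circuits of local quantum channels. The boundary state of $\cC$ can be converted into that of $\cD$ if and only if there is a unitary tensor functor from $\cD$ to $\cC$. In that case a circuit of depth six performs the conversion exactly. Otherwise every circuit of sublinear depth makes a finite error, whose optimal value we compute. The phases correspond bijectively to the unitary fusion categories whose tensor endofunctors are all equivalences. More generally, we find the optimal conversion error between any two translation-invariant fixed points attached to fusion categories. The circuits may use arbitrary ancillas and need not respect any symmetry.
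\end{abstract}

\maketitle

\section{Introduction}

Renormalization splits the classification of phases of matter into two tasks: finding the fixed points, and deciding which of them are equivalent. For pure states in one dimension, matrix product states settle both \cite{CGW,SPC}. For mixed states, Coser and P\'erez-Garc\'ia \cite{CP} proposed to compare states by asking whether a fast local evolution takes one to the other, approximately. Such evolutions can destroy long-range correlations but cannot create them. The phases therefore form a partially ordered set, and a classification has to describe the order.

Renormalization fixed points of matrix product density operators were introduced in Ref.~\cite{CPSV}. The main examples are the boundary states of string-net models \cite{LW}. Ruiz-de-Alarc\'on, Garre-Rubio, Moln\'ar and P\'erez-Garc\'ia \cite{RGMP} constructed them from $C^*$-weak Hopf algebras and posed the problem of finding their phase diagram. They proved that $C^*$-Hopf algebras give the trivial phase, and conjectured that the Fibonacci algebra gives a non-trivial one. Lessa, Cheng and Wang \cite{LCW} showed that anomalous group symmetries produce non-trivial phases. Sun \cite{Sun} showed that states with a strong anomalous fusion category symmetry cannot be prepared exactly by translation-invariant circuits. Conversions between particular models with $\mathbb{Z}_2$ symmetry were constructed in Refs.~\cite{LMS,Liu}.

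Recently, Le-Nestour, P\'erez-Garc\'ia and Ruiz-de-Alarc\'on \cite{LPR} asked which fixed points are reached when a boundary state is exposed to noise and then coarse-grained. They answered this for $C^*$-Hopf algebras and on-site noise, in terms of idempotent states. All those limits are images of trivial states under on-site channels, so they remain in the trivial phase. To our knowledge, no general criterion was known for converting one non-trivial fixed point into another. We give such a criterion.

\begin{firstmain}[Theorems~\ref{thm:boundary} and~\ref{thm:cores}]
Let $\cC$ and $\cD$ be unitary fusion categories. Circuits of sublinear depth convert the boundary state of $\cC$ into that of $\cD$, with vanishing error, if and only if there is a unitary tensor functor $\cD\to\cC$. The phases of boundary states correspond bijectively to the unitary fusion categories all of whose unitary tensor endofunctors are equivalences.
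\end{firstmain}

This follows from a quantitative statement. The translation-invariant fixed points attached to $\cC$ are parametrized by the states on its fusion algebra, and the boundary state corresponds to the dimension function.

\begin{secondmain}[Theorem~\ref{thm:main}]
For any two such fixed points, the least asymptotic error with which circuits of sublinear depth convert the first into the second is given by an explicit optimization over bimodule categories. It is attained by circuits of depth six.
\end{secondmain}

For instance, the trace distance from the Fibonacci boundary state to the states that can be prepared in sublinear depth tends to $(5-\sqrt5)/10$.

The main difficulty is to recover exact algebraic structure from a circuit that is only approximately correct, has no symmetry, and uses ancillas of unbounded dimension. We do so in Theorem~\ref{thm:stabilizer}. The key observation is that the bound $\|O_g\|\le d_g$ on a symmetry operator controls the Hilbert--Schmidt norm of its transfer maps, independently of the bond dimension. A compactness argument then produces a module category.

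Several ingredients have precedents. Module categories are known to describe exactly symmetric matrix product states \cite{GLM} and topological states on infinite chains \cite{EJ}. Pulling strong symmetries back through a channel is discussed in Ref.~\cite{LSL}. Our Markov maps are the completely positive maps of Ref.~\cite{JP}, and our limit category resembles the Poisson boundary of Ref.~\cite{NYp}. In two dimensions, Ogata \cite{Oga} proved that anyon data are monotone under channels. Wen, Warman, Divi, Else and Sch\"afer-Nameki \cite{WWD} argued on physical grounds that two-dimensional conversions are governed by braided functors, with a core as the invariant of two-way conversion. Their one-dimensional proposal concerns channels that commute with a prescribed symmetry, a restriction we do not make.

Section~\ref{sec:prelim} fixes notation and constructs the fixed points. Section~\ref{sec:circuits} builds the optimal circuits. Section~\ref{sec:sre} extracts module categories from short-range entangled states. Section~\ref{sec:class} combines the two to prove the main results and works out examples.

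\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum spin systems and circuits}

We consider rings of $n\ge3$ sites with finite-dimensional Hilbert spaces. A \emph{circuit of depth} $t\ge1$ is a composition of $t$ layers. Each layer is a tensor product of quantum channels, called gates, acting on one site or on two neighbouring sites. Gates may change the local dimensions, on which there is no bound. Thus ancillas are free, and a channel on $r$ consecutive sites costs depth $O(r)$.

\begin{definition}
For sequences of states $\rho=(\rho_n)$ and $\rho'=(\rho'_n)$, write $\rho\to\rho'$ if there are circuits $\cN_n$ of depth $o(n)$ with $\|\cN_n(\rho_n)-\rho'_n\|_1\to0$. They are in the \emph{same phase} if $\rho\to\rho'$ and $\rho'\to\rho$. A sequence is \emph{trivial} if it is in the phase of product states.
\end{definition}

For the states studied here, it will turn out that constant or polylogarithmic depth, as used in Refs.~\cite{CP,RGMP}, gives the same relation. We do not consider the finer equivalence by locally reversible circuits \cite{SLM}.

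\subsection{Algebraic framework}

Module and bimodule categories are finite semisimple $C^*$-categories. Functors preserve adjoints and have unitary structure maps. Associators are suppressed, and $\Irr$ denotes a set of representatives of the simple objects.

Let $\cC$ be a unitary fusion category. Given finitely many left module categories, including $\cC$ itself, the module functors between them form a unitary multifusion category. We write its product from left to right and identify $m\in\cM$ with the functor $a\mapsto am$. Thus $mX$ is the image of $m$ under a module functor $X$. We use the following standard facts \cite{Ost,ENO,LR,NYm}.
\begin{enumerate}
\item[(F1)] Every object $Y$ has a dual $\bar Y$ with standard duality morphisms $r_Y:1\to\bar YY$ and $\bar r_Y:1\to Y\bar Y$. They define a faithful trace $\Tr$, which is preserved by left and right partial traces. The dimension $d_Y=\Tr(1_Y)$ is multiplicative on composable simple objects. Bending a leg of a morphism, that is, Frobenius reciprocity, is unitary for the inner product $\Tr(y^*z)$.
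\item[(F2)] The simple functors $x$ between two indecomposable module categories satisfy $\sum_xd_x^2=\dim\cC$. In particular $\sum_{m\in\Irr\cM}d_m^2=\dim\cC$ if $\cM$ is indecomposable.
\end{enumerate}
We write $\tr$ for the ordinary trace of a linear map.

The \emph{fusion algebra} $\CC[\cC]$ has basis $\Irr\cC$ and involution $a^*=\bar a$. It is a $C^*$-algebra in which $\|a\|=d_a$, and the coefficient of $1$ is a faithful trace on it. The density of a functional $\varphi$ with respect to this trace is $\hat\varphi=\sum_a\varphi(a)\bar a$, so $\hat\varphi\ge0$ if $\varphi\ge0$. The dimension function $d$ is a state. Its support is the central projection $\Omega=(\dim\cC)^{-1}\sum_ad_aa$, which satisfies $a\Omega=d_a\Omega$.

\subsection{Construction of renormalization fixed points}

We use the language of anyon chains \cite{Fei}. To a module functor $X:\cM\to\cM'$ we attach the Hilbert space
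\[
H_X=\bigoplus_{m\in\Irr\cM,\ m'\in\Irr\cM'}\Hom(m',mX),\qquad v^*w=\langle v,w\rangle1_{m'}.
\]
We call $m$ the \emph{left label} and $m'$ the \emph{right label}. The map $v\otimes w\mapsto(v\otimes1_Y)w$ identifies $H_{XY}$ with the subspace of $H_X\otimes H_Y$ on which the inner labels match. Morphisms $X\to X'$ induce maps $H_X\to H_{X'}$, and $H_X=\bigoplus_xH_x\otimes\Hom(x,X)$, with $x$ simple.

For $a\in\cC$ and morphisms $v:M'\to MX$ and $w:N'\to NX$, the \emph{transfer map} is
\begin{equation}\label{eq:transfer}
T^a_{v,w}:\Hom(aN,M)\to\Hom(aN',M'),\qquad y\mapsto v^*(y\otimes1_X)(1_a\otimes w).
\end{equation}
These maps compose according to
\begin{equation}\label{eq:compose}
T^a_{v',w'}T^a_{v,w}=T^a_{(v\otimes1)v',\,(w\otimes1)w'}.
\end{equation}
We abbreviate $T^a_v=T^a_{v,v}$.

\begin{notation}
For $a\in\Irr\cC$, let $\sB_a(\cM)$ be the union of $\Tr$-orthonormal bases of the spaces $\Hom(al,m)$, with $l,m\in\Irr\cM$. For $\alpha\in\sB_a(\cM)$ and $\beta\in\sB_a(\cM')$, define $u^X_{\beta\alpha}\in\End H_X$ by
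\[
\langle v,u^X_{\beta\alpha}w\rangle=\Tr\big(\beta^*T^a_{v,w}(\alpha)\big),
\]
which is zero if the labels do not match. For $\beta:al\to m$, put $\pi_\beta=d_ld_m/(d_a\dim\cC)$. If $\cM$ is indecomposable, then $\sum_{\beta\in\sB_a(\cM)}\pi_\beta=1$ by (F2).
\end{notation}

The operator $u^X_{\beta\alpha}$ acts as $u^x_{\beta\alpha}\otimes1$ on $H_x\otimes\Hom(x,X)$. By \eqref{eq:compose}, the operator $\sum_\gamma u^X_{\gamma\alpha}\otimes u^Y_{\beta\gamma}$ is $u^{XY}_{\beta\alpha}$ extended by zero. For $a=1$, the $u^X_{\beta\alpha}$ are non-zero multiples of the projections $P_{mm'}$ onto fixed labels.

\begin{definition}
A \emph{$\cC$-chain} is a sequence of module functors $X_i:\cM_{i-1}\to\cM_i$, $i=1,\dots,n$, with $\cM_n=\cM_0$. Its Hilbert space is $\bigotimes_iH_{X_i}$, and $P$ denotes the projection onto the vectors whose labels match on all $n$ links. Its \emph{symmetry operators} are
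\[
O_a=\sum_{\alpha_i\in\sB_a(\cM_i),\ \alpha_0=\alpha_n}u_{\alpha_1\alpha_0}\otimes\cdots\otimes u_{\alpha_n\alpha_{n-1}}.
\]
\end{definition}

The range of $P$ is $\bigoplus_m\Hom(m,mZ)$, where $Z=X_1\cdots X_n$. Any morphism $w:N\to NZ$ defines a vector $[w]=\sum_k(k^*\otimes1_Z)wk$ in this space, where $k$ runs over isometries decomposing $N$ into simple objects.

\begin{lemma}\label{lem:symmetry}
We have $O_1=P$, and $a\mapsto O_a$ is a unital $*$-representation of $\CC[\cC]$ on the range of $P$, extended by zero. The maps induced by morphisms $X_i\to X_i'$ intertwine these representations. For $v:M\to MZ$ and $w:N\to NZ$,
\begin{equation}\label{eq:traceformula}
\langle[v],O_a[w]\rangle=\tr T^a_{v,w}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:orth}
Let $R$ be the direct sum of the simple module functors $x:\cM\to\cM'$, and let $\kappa\in\End H_R$ act on $H_x$ as $d_x/\dim\cC$. The operators $u^R_{\beta\alpha}$ form a basis of $\bigoplus_x\End H_x$, and
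\begin{equation}\label{eq:orth}
\tr(\kappa\,u_{\beta\alpha}^*u_{\beta'\alpha'})=\delta_{\alpha\alpha'}\delta_{\beta\beta'}\pi_\beta.
\end{equation}
\end{lemma}

Both lemmas are well known in various forms, and we prove them in Appendix~\ref{app}.

\begin{definition}
Fix an indecomposable module category $\cM$, and take $R$ and $\kappa$ as above with $\cM'=\cM$. For a state $\varphi$ on $\CC[\cC]$, define on the chain $(R,\dots,R)$ the operator
\begin{equation}\label{eq:rho}
\rho^\cC_n(\varphi)=\kappa^{\otimes n}\sum_{a\in\Irr\cC}\varphi(a)\,O_a^*.
\end{equation}
The \emph{boundary state} of $\cC$ is $\rho^\cC_n=\rho^\cC_n(d)$.
\end{definition}

This is the product of the commuting positive operators $\kappa^{\otimes n}$ and $O_{\hat\varphi}$. By \eqref{eq:orth}, with cyclic indices and $\alpha_1\in\sB_a(\cM)$,
\begin{equation}\label{eq:moments}
\tr\big(\rho^\cC_n(\varphi)\,u_{\beta_1\alpha_1}\otimes\cdots\otimes u_{\beta_n\alpha_n}\big)=\varphi(a)\prod_i\delta_{\beta_i\alpha_{i+1}}\pi_{\beta_i}.
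\end{equation}
Summing gives $\tr(\rho^\cC_n(\varphi)O_a)=\varphi(a)$. In particular $\rho^\cC_n(\varphi)$ is a state. Moreover,
\begin{equation}\label{eq:isometry}
\|\rho^\cC_n(\varphi)-\rho^\cC_n(\varphi')\|_1=\|\varphi-\varphi'\|.
\end{equation}
Indeed, one inequality follows by testing against the operators $O_z$, and the other from the Jordan decomposition of $\varphi-\varphi'$.

\begin{remark}
The algebra $\bigoplus_x\End H_x$, with $\Delta(u_{\beta\alpha})=\sum_\gamma u_{\gamma\alpha}\otimes u_{\beta\gamma}$, is the $C^*$-weak Hopf algebra of the pair $(\cC,\cM)$ \cite{Ost,MRG}. The states \eqref{eq:rho} are the fixed points of Ref.~\cite{RGMP} with cocentral, that is, translation-invariant, boundary conditions. The $C^*$-Hopf algebras of Ref.~\cite{LPR} correspond to $\cM=\Hilb$. The proofs below use only the definition \eqref{eq:rho}.
\end{remark}

\section{Circuits and their algebraic formulation}\label{sec:circuits}

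\subsection{From mixed states to linear functionals}

A state $\rho=P\rho P$ on a $\cC$-chain defines a state $a\mapsto\tr(\rho O_a)$ on $\CC[\cC]$. We first show that a shallow circuit can erase everything else about $\rho$. This extends the preparation results of Ref.~\cite{RGMP}.

\begin{proposition}\label{prop:twirl}
For every $\cC$-chain and every indecomposable $\cM$, there is a circuit of depth three that maps each state $\rho=P\rho P$ to $\rho^\cC_n(\varphi)$, where $\varphi(a)=\tr(\rho O_a)$.
\end{proposition}

\begin{proof}
Let $R_i$ be the sum of the simple functors $x:\cM_i\to\cM$. For $m\in\Irr\cM_i$, put
\[
\eta_m=\sum_x\sqrt{\frac{d_x}{\dim\cC}}\,\sum_kk\otimes\tilde k\ \in H_{R_i}\otimes H_{\bar R_i},\qquad\tilde k=(k^*\otimes1_{\bar x})(1_m\otimes\bar r_x),
\]
where $k$ runs over orthonormal bases of the spaces $\Hom(l,mx)$. The inner sum represents $1_m\otimes\bar r_x$, so $\eta_m$ is a unit vector by (F2).

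At site $i$, append $\eta_m$ coherently, controlled on the right label $m$. Send the factor $H_{\bar R_i}$ to site $i+1$. Site $i$ is now supported on
\[
H_{\bar R_{i-1}X_iR_i}=\bigoplus_xH_x\otimes\Hom(x,\bar R_{i-1}X_iR_i).
\]
Measure $x$, forget the outcome and discard the multiplicity space. The links can be grouped into three layers, which absorb the on-site operations.

The output is block diagonal in $x$ at each site. By Lemma~\ref{lem:orth}, it suffices to verify \eqref{eq:moments} for it. Pulling $u_{\beta_i\alpha_i}$ back through the last operation gives
\[
\sum_{\gamma_i,\gamma_i'}u^{\bar R_{i-1}}_{\gamma_i'\alpha_i}\otimes u^{X_i}_{\gamma_i\gamma_i'}\otimes u^{R_i}_{\beta_i\gamma_i}.
\]
Closing the $x$-strand into a partial trace shows that
\[
\langle\tilde k',u_{\gamma'\alpha}\tilde k\rangle=\Tr\big((\gamma'^*\otimes1_x)k'\alpha(1\otimes k^*)\big)=\overline{\langle k',u_{\alpha\gamma'}k\rangle}.
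\]
Hence, for $\gamma:am\to m'$, Lemma~\ref{lem:orth} yields
\[
\langle\eta_{m'},(u_{\beta\gamma}\otimes u_{\gamma'\alpha})\eta_m\rangle=\tr(\kappa\,u^*_{\alpha\gamma'}u_{\beta\gamma})=\delta_{\alpha\beta}\delta_{\gamma\gamma'}\pi_\beta.
\]
Applying this on each link, $\bigotimes_iu_{\beta_i\alpha_i}$ pulls back to $\prod_i\delta_{\beta_i\alpha_{i+1}}\pi_{\beta_i}$ times $O_a$. This is \eqref{eq:moments}.
\end{proof}

The output of an arbitrary circuit need not have matching labels. This can be repaired locally.

\begin{lemma}\label{lem:repair}
There is an isometric circuit $J$ of depth three from $H_R^{\otimes n}$ into the range of $P$ on another $\cC$-chain, such that $\tr(J\rho^\cC_n(\varphi)J^*O_a)=\varphi(a)$ for all $\varphi$ and $a$.
\end{lemma}

\begin{proof}
Choose unit vectors $w_{mm'}\in\Hom(m',m(1\oplus R))$, with $w_{mm}=1_m$ in the first summand. They exist because $\cM$ is indecomposable. If site $i$ has right label $m$ and site $i+1$ has left label $m'$, append $w_{mm'}$ coherently to site $i$. The result has matching labels on the chain with functors $R(1\oplus R)$. On the range of the original $P$, the map $J$ is induced by the inclusions $R\to R(1\oplus R)$, so Lemma~\ref{lem:symmetry} applies.
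\end{proof}

\subsection{From bimodule categories to circuits}

\begin{definition}\label{def:adm}
Let $\cB$ be a $\cD$-$\cC$-bimodule category. A simple object $p\in\cB$ is \emph{free} if $\Hom(p,pc)=0$ for all simple $c\ne1$ in $\cC$. A \emph{defect} at $p$ is a bimodule endofunctor $Y$ together with an isometry $v:p\to Y(p)$. It acts on $\Hom(bp,pc)$ by the contraction
\[
\Theta^{b,c}(y)=(v^*\otimes1_c)\,Y(y)\,(1_b\otimes v).
\]
A linear map $\Lambda:\CC[\cD]\to\CC[\cC]$ is \emph{admissible} if, for some defect at some free object,
\[
\Lambda(b)=\sum_{c\in\Irr\cC}\tr(\Theta^{b,c})\,c\qquad\text{for all }b\in\Irr\cD.
\]
The set of admissible maps is denoted by $\Adm(\cD,\cC)$.
\end{definition}

By Frobenius reciprocity, $p$ is free exactly when the objects $pc$, $c\in\Irr\cC$, are simple and pairwise non-isomorphic. The \emph{trivial defect} is $Y=\mathrm{Id}$, $v=1_p$. For example, a tensor functor $F:\cD\to\cC$ makes $\cC$ a bimodule category in which $1$ is free, and the trivial defect gives $\Lambda(b)=F(b)$. Freeness plays the role of the marginal condition on coideal subalgebras in Ref.~\cite{LPR}.

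\begin{proposition}\label{prop:sufficient}
For every $\Lambda\in\Adm(\cD,\cC)$ and $n\ge3$, there is a circuit of depth six that maps $\rho^\cC_n(\varphi)$ to $\rho^\cD_n(\varphi\circ\Lambda)$ for all states $\varphi$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:twirl}, after depth three we may assume that the input is built on the regular module $\cM=\cC$. Then $R$ is right multiplication by an object of $\cC$.

Regard $\cB$ as a left $\cD$-module category. Right multiplication by $R$ and $Y$ are module endofunctors of it. At each site, map $\xi\in\Hom(m',mR)$ to $1_p\otimes\xi\in\Hom(pm',pmR)$. At the last site, also append $v\otimes1_{m'}\in\Hom(pm',Y(pm'))$. As $p$ is free, this is an on-site isometry $W$ into a $\cD$-chain, and it preserves the matching of labels.

Let $\xi:m\to mZ$ and $\zeta:l\to lZ$, where $Z=R^n$. By \eqref{eq:compose} and \eqref{eq:traceformula}, $\langle W\xi,O_bW\zeta\rangle$ is the trace of $T^b_{v\otimes1_m,\,v\otimes1_l}T^b_{1_p\otimes\xi,\,1_p\otimes\zeta}$ on $\Hom(bpl,pm)$. Frobenius reciprocity gives an isomorphism
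\[
\bigoplus_c\Hom(bp,pc)\otimes\Hom(cl,m)\to\Hom(bpl,pm),\qquad y\otimes z\mapsto(1_p\otimes z)(y\otimes1_l).
\]
Under it, the two transfer maps become $\bigoplus_c\Theta^{b,c}\otimes1$ and $\bigoplus_c1\otimes T^c_{\xi,\zeta}$. Therefore
\[
\langle W\xi,O_bW\zeta\rangle=\sum_c\tr(\Theta^{b,c})\langle\xi,O_c\zeta\rangle=\langle\xi,O_{\Lambda(b)}\zeta\rangle.
\]
Thus $W\rho^\cC_n(\varphi)W^*$ defines the state $\varphi\circ\Lambda$ on $\CC[\cD]$. A second application of Proposition~\ref{prop:twirl} completes the circuit.
\end{proof}

\section{Short-range entangled states and their algebraic structure}\label{sec:sre}

Throughout this section, $\cG$ is a unitary fusion category. We show that the expectation values of its symmetry operators in a long, short-range entangled state are described by a single defect at a simple object of a module category.

\subsection{Markov maps}

\begin{definition}
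Let $M$ be an object of a $\cG$-module category. A \emph{Markov map} on $M$ is a family $T$ of linear maps of the spaces $\Hom(gM,hM)$ into themselves, for $g,h\in\cG$, such that:
\begin{enumerate}
\item[(a)] $T((f\otimes1)y(f'\otimes1))=(f\otimes1)T(y)(f'\otimes1)$ for morphisms $f,f'$ of $\cG$;
\item[(b)] $T(1_g\otimes y)=1_g\otimes T(y)$;
\item[(c)] $T$ is unital and positive on every $\End(gM)$.
\end{enumerate}
\end{definition}

Taking direct sums shows that $T$ is completely positive. By (a) and (b), it commutes with bending the legs $g$ and $h$, so it is determined by its components $T^g$ on $\Hom(gM,M)$, for $g\in\Irr\cG$. An isometry $v:M\to MY$ defines the Markov map $y\mapsto(1_h\otimes v^*)(y\otimes1_Y)(1_g\otimes v)$, whose components are the transfer maps $T^g_v$. The converse is a version of Choi's theorem.

\begin{lemma}\label{lem:choi}
Every Markov map $T$ on $M$ arises in this way from an isometry $v:M\to MY$.
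\end{lemma}

\begin{proof}
Put $Y=\bar MM$, $\bar r=\bar r_M$ and $z=1_M\otimes r_M:M\to(M\bar M)M$. Every $y:M\to hM$ equals $(f\otimes1_M)z$ for a morphism $f:M\bar M\to h$ of $\cG$. Hence a family satisfying (a) and (b) is determined by its value at $z$. For $\theta\in\End Y$, one such family is
\[
T_\theta(y)=(1_h\otimes\bar r^*\otimes1_M)(y\otimes\theta)(1_g\otimes\bar r\otimes1_M).
\]
The zigzag identities give $T_\theta(z)=(1_M\otimes\theta)(\bar r\otimes1_M)$ and $T_\theta(zz^*)=1_M\otimes\theta$. By the first formula and Frobenius reciprocity, $T=T_\theta$ for some $\theta$. By the second, $\theta\ge0$. Take $v=(1_M\otimes\theta^{1/2})(\bar r\otimes1_M)$, which is an isometry because $T$ is unital.
\end{proof}

A \emph{density} on $M$ is a positive invertible $\sigma\in\End M$ with $\Tr\sigma=1$. It defines an inner product on $\Hom(gM,M)$,
\[
(y,z)_\sigma=\Tr\big(y^*\sigma^{1/2}z(1_g\otimes\sigma^{1/2})\big).
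\]
Adjoints $\dagger$, singular values and Schatten norms of transfer maps always refer to these inner products. The norm $\|y\|$ without a subscript is the $C^*$-norm. The next lemma contains all the estimates we need. None of them depends on the size of $M$.

\begin{lemma}\label{lem:estimates}
Let $\sigma$ and $\sigma'$ be densities on $M$ and $M'$. Let $v:M'\to MY$ be an isometry with $T^1_v(y)=\Tr(\sigma y)1$ for all $y\in\End M$. Then, for $g\in\Irr\cG$:
\begin{enumerate}
\item[(i)] the maps $S^g=(T^g_v)^\dagger T^g_v$ are the components of a Markov map $S$, and $S^1(y)=\Tr(\sigma y)1$;
\item[(ii)] $T^g_v$ is a contraction, and its Hilbert--Schmidt norm is at most $\sqrt{d_g}$;
\item[(iii)] $\|y\|_\sigma\le\sqrt{d_g}\,\|y\|$ and $\|S^g(y)\|\le2\sqrt{d_g}\,\|y\|_\sigma$ for all $y\in\Hom(gM,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The adjoint is a Petz dual \cite{Petz}. Put $\tilde v=(v^*\otimes1_{\bar Y})(1_M\otimes\bar r_Y):M\to M'\bar Y$. Taking the partial trace over $Y$ shows that $T^g_{\tilde v}$ is the adjoint of $T^g_v$ for the inner products $\Tr(y^*z)$. Consequently $(T^g_v)^\dagger=T^g_w$, where $w=(\sigma'^{1/2}\otimes1)\tilde v\sigma^{-1/2}$. The hypothesis gives $T^1_{\tilde v}(\sigma')=\sigma$, so $w$ is an isometry. By \eqref{eq:compose}, $S^g=T^g_{v'}$ for the isometry $v'=(v\otimes1)w$. The formula for $S^1$ follows since $T^1_w$ is unital.

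(ii) The map $S^g$ is positive semidefinite and contracts the $C^*$-norm, so its eigenvalues lie in $[0,1]$. Apply \eqref{eq:traceformula} to the chain with the single site $Y\bar Y$:
\[
\tr S^g=\langle[v'],O_g[v']\rangle\le d_g\langle[v'],[v']\rangle=d_g\tr S^1=d_g.
\]

(iii) Let $\lambda$ and $\mu$ denote left multiplication by $\sigma^{1/2}$ and right multiplication by $1_g\otimes\sigma^{1/2}$. They are commuting positive operators for the norm $|y|=\Tr(y^*y)^{1/2}$, and $\|y\|_\sigma=|(\lambda\mu)^{1/2}y|$. Hence $\|y\|_\sigma^2\le|\lambda y|\,|\mu y|\le\sqrt{d_g}\|y\|^2$, which implies the first inequality.

The Kadison--Schwarz inequality gives $\|S(y)\|^2\le\|S(yy^*)\|=|\lambda y|^2$. Bend $y$ to $y':M\to\bar gM$. In the same way $\|S(y')\|^2\le\|S(y'^*y')\|=|\mu y|^2$, and bending back gives $\|S(y)\|\le\sqrt{d_g}\,|\mu y|$. Now split $y=y_1+y_2$ along the spectral subspaces $\lambda\le\mu$ and $\lambda>\mu$. Then $|\lambda y_1|\le\|y\|_\sigma$ and $|\mu y_2|\le\|y\|_\sigma$. Apply the first bound to $y_1$ and the second to $y_2$.
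\end{proof}

\subsection{From dimer states to transfer maps}

\begin{definition}
A \emph{dimer state} on a $\cG$-chain $(X_1,\dots,X_N)$, $N\ge3$, is a vector
\[
\Psi=(V_1\otimes\cdots\otimes V_N)(\omega_1\otimes\cdots\otimes\omega_N)\qquad\text{with }P\Psi=\Psi,
\]
where the $\omega_i\in\sR_i\otimes\sL_{i+1}$ are unit vectors with invertible marginals and the $V_i:\sL_i\otimes\sR_i\to H_{X_i}$ are isometries. An object $g\in\Irr\cG$ is \emph{broken} in $\Psi$ if $V_i^*u_{\beta\alpha}V_i=0$ for all $i$ and all $\alpha,\beta$ belonging to $g$.
\end{definition}

\begin{proposition}\label{prop:dimer}
For a dimer state, the label projections at site $i$ preserve the range of $V_i$. There are objects $M_i\in\cM_i$ with densities $\sigma_i$, and isometries $v_i:M_i\to M_{i-1}X_i$, indexed cyclically, such that
\[
T^1_{v_i}(y)=\Tr(\sigma_{i-1}y)1,\qquad\langle\Psi,O_g\Psi\rangle=\tr(T^g_{v_N}\cdots T^g_{v_1}).
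\]
If $g$ is broken, then $T^g_{v_i}=0$ for all $i$.
\end{proposition}

\begin{proof}
Let $Q_m$ project onto right label $m$ at site $i$, and $Q'_m$ onto left label $m$ at site $i+1$. Then $Q_m\Psi=Q'_m\Psi$, and the right-hand side is supported on the range of $V_i$ at site $i$. The marginal of $\Psi$ at site $i$ has full support on this range. Therefore $Q_mV_i=V_ie_m$ for a projection $e_m$, and likewise $Q'_mV_{i+1}=V_{i+1}e'_m$.

The projections $e_m$ and $e'_m$ agree on $\bigotimes_j\omega_j$, and $e'_m$ does not touch $\omega_{i-1}$. Hence $e_m(\omega_{i-1}\otimes\omega_i)=\omega_{i-1}\otimes\xi$ for some $\xi$. Since the marginals are invertible, $\xi$ is obtained from $\omega_i$ by an operator on $\sR_i$, and $e_m$ equals that operator. Similarly, $e'_m$ acts only on $\sL_{i+1}$. We obtain a grading $\sR_i=\bigoplus_me_m\sR_i$, with $e_m\omega_i=e'_m\omega_i$. Put $M_i=\bigoplus_mm\otimes e_m\sR_i$.

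The vector $\Psi$ is the periodic matrix product state with isometric tensors
\[
A_i:\sR_i\to\sR_{i-1}\otimes H_{X_i},\qquad A_i\xi=(1\otimes V_i)(\omega_{i-1}\otimes\xi).
\]
These respect the gradings, so they define isometries $v_i:M_i\to M_{i-1}X_i$. Moreover $\Psi=[(v_1\otimes1)\cdots(v_{N-1}\otimes1)v_N]$, and the trace formula follows from \eqref{eq:compose} and \eqref{eq:traceformula}.

The space $\Hom(gM_{i-1},M_{i-1})$ is spanned by the elements $\alpha\otimes y$, with $\alpha:gl\to m$ and $y:e_l\sR_{i-1}\to e_m\sR_{i-1}$. On them,
\[
T^g_{v_i}(\alpha\otimes y)=\sum_\beta\beta\otimes A_i^*(y\otimes u_{\beta\alpha})A_i.
\]
This vanishes if $g$ is broken. Finally, for $y\in\End M_{i-1}$ we have $T^1_{v_i}(y)=A_i^*(y\otimes1)A_i=\langle\omega_{i-1},y\omega_{i-1}\rangle1$. This faithful state defines $\sigma_{i-1}$.
\end{proof}

For $i<j$, write $T^g_{ij}=T^g_{v_j}\cdots T^g_{v_{i+1}}$. Lemma~\ref{lem:estimates} applies to each of these products.

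\begin{lemma}\label{lem:ramsey}
For every $\delta\in(0,\frac12)$ there is $N_0$, depending only on $\delta$ and $\cG$, with the following property. For every dimer state with $N\ge N_0$, there are $0\le i<j\le N-2$ such that no $T^g_{ij}$, $g\in\Irr\cG$, has a singular value in $[\delta,1-\delta]$.
\end{lemma}

\begin{proof}
Suppose not. Colour each pair $i<j$ by some $(g,l)$ such that the $l$-th largest singular value of $T^g_{ij}$ lies in $[\delta,1-\delta]$. By Lemma~\ref{lem:estimates}(ii), $l\le d_g/\delta^2$, so the number of colours is bounded. For any given $s$ and all large $N$, Ramsey's theorem provides $i_0<\dots<i_s$ whose pairs all have one colour $(g,l)$. The norm of an $l$-th exterior power is the product of the $l$ largest singular values, all of which are at most $1$. Hence
\[
\delta^l\le\big\|{\textstyle\bigwedge^l}T^g_{i_0i_s}\big\|\le\prod_{k=1}^s\big\|{\textstyle\bigwedge^l}T^g_{i_{k-1}i_k}\big\|\le(1-\delta)^s.
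\]
This is false once $s$ exceeds a constant depending only on $\delta$ and $\cG$.
\end{proof}

\subsection{From transfer maps to module categories}

We need the following theorem of Choi and Effros \cite[Theorem~3.1]{CE}. If $E$ is a unital completely positive idempotent on a $C^*$-algebra, then its range is a $C^*$-algebra for the product $E(yz)$, with the inherited norm, involution and positive cone.

\begin{theorem}\label{thm:stabilizer}
Let $\Psi_k$ be dimer states on $\cG$-chains of lengths $N_k\to\infty$, and suppose that $\chi(g)=\lim_k\langle\Psi_k,O_g\Psi_k\rangle$ exists for all $g\in\Irr\cG$. Then there are a $\cG$-module category $\cB$, a simple object $p\in\cB$, a module endofunctor $Y$ and an isometry $v:p\to pY$ such that
\[
\chi(g)=\tr T^g_v\qquad\text{for all }g\in\Irr\cG.
\]
Moreover, $\Hom(gp,p)=0$ for every $g$ that is broken in all $\Psi_k$.
\end{theorem}

\begin{proof}
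\step{1} We reduce the traces to spaces of bounded dimension. By Lemma~\ref{lem:ramsey}, there are $\delta_k\to0$ and, for large $k$, intervals whose transfer maps $T^g_k$ have no singular values in $[\delta_k,1-\delta_k]$. Let $M_k$ be the object at the start of the interval. Let $S_k$ be the Markov map on $M_k$ with components $(T^g_k)^\dagger T^g_k$, and let $G_k$ be the Markov map on $M_k$ obtained by going once around the ring. Then $\tr G_k^g\to\chi(g)$.

Let $\Pi^g_k$ be the spectral projection of $S^g_k$ for the eigenvalues above $(1-\delta_k)^2$. As operators on the Hilbert space $\Hom(gM_k,M_k)$,
\[
\|S^g_k-\Pi^g_k\|\le2\delta_k,\qquad\|T^g_k(1-\Pi^g_k)\|\le\delta_k.
\]
The ranks of the $\Pi^g_k$ are bounded because $\tr S^g_k\le d_g$. Passing to a subsequence, we may assume that they are constant, equal to $q_g$.

We have $G^g_k=U^g_kT^g_k$, where $U^g_k$ is a product of at least two transfer maps. By Lemma~\ref{lem:estimates}(ii), its trace norm is at most $d_g$. Therefore
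\begin{equation}\label{eq:truncate}
|\tr G^g_k-\tr(G^g_k\Pi^g_k)|\le d_g\delta_k\to0.
\end{equation}

\step{2} We pass to the limit. Fix a free ultrafilter, along which all further limits are taken. For $g,h\in\cG$, let $\mathcal U(g,h)$ be the space of norm-bounded sequences $y_k\in\Hom(gM_k,hM_k)$, modulo those with $\lim\|y_k\|=0$. These are the morphism spaces of a $C^*$-category with an action of $\cG$. The sequences $(S_k^2)$ and $(G_k)$ induce maps $E$ and $G$ on them that satisfy (a), (b) and (c).

For $g\in\Irr\cG$, choose an orthonormal basis $e_{1,k},\dots,e_{q_g,k}$ of the range of $\Pi^g_k$ consisting of eigenvectors of $S^g_k$. Their eigenvalues tend to $1$, so their $C^*$-norms are bounded by Lemma~\ref{lem:estimates}(iii). They define elements $e_j\in\mathcal U(g,1)$. The same lemma gives
\[
\|S_k^2y-S_k\Pi^g_ky\|\le2\sqrt{d_g}\,\|(S_k-\Pi^g_k)y\|_{\sigma_k}\le4d_g\delta_k\|y\|.
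\]
Consequently, for $y=(y_k)\in\mathcal U(g,1)$,
\begin{equation}\label{eq:E}
E(y)=\sum_{j=1}^{q_g}\Big(\lim_k(e_{j,k},y_k)_{\sigma_k}\Big)e_j.
\end{equation}
Thus $E$ is an idempotent of rank $q_g$ on $\mathcal U(g,1)$. By Frobenius reciprocity, it is an idempotent of finite rank on every $\mathcal U(g,h)$.

\step{3} We construct $\cB$. Consider the category with objects $gp$, for $g\in\cG$, and
\[
\Hom(gp,hp)=E\,\mathcal U(g,h),\qquad y\circ z=E(yz).
\]
The Choi--Effros theorem, applied to the algebras $\mathcal U(g,g)$ with $g$ a direct sum, shows that this is a $C^*$-category. By (a) and (b), the formula $f\otimes y=(f\otimes1)(1\otimes y)$ defines an action of $\cG$ on it. Let $\cB$ be its completion under subobjects. The morphism spaces are finite-dimensional, and every simple object is a summand of $gp$ for some $g\in\Irr\cG$. Hence $\cB$ is finite semisimple.

Since $S^1_k$ is the projection onto $\CC1$, we have $q_1=1$, so $p$ is simple. If $g$ is broken in all $\Psi_k$, then $S^g_k=0$ and $\Hom(gp,p)=0$.

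\step{4} The restriction $\Theta$ of $EG$ to the range of $E$ is a Markov map on $p$. By \eqref{eq:E} and \eqref{eq:truncate},
\[
\tr\Theta^g=\sum_j\lim_k(e_{j,k},G_ke_{j,k})_{\sigma_k}=\lim_k\tr(G^g_k\Pi^g_k)=\chi(g).
\]
Lemma~\ref{lem:choi} now provides $Y$ and $v$.
\end{proof}

\section{Classification of phases}\label{sec:class}

\subsection{From circuits to bimodule categories}

Fix unitary fusion categories $\cC$ and $\cD$, each with an indecomposable module category.

\begin{theorem}\label{thm:main}
The set $\Adm(\cD,\cC)$ is compact. For states $\varphi$ on $\CC[\cC]$ and $\psi$ on $\CC[\cD]$, put
\[
\mathcal E(\varphi,\psi)=\min_{\Lambda\in\Adm(\cD,\cC)}\|\varphi\circ\Lambda-\psi\|.
\]
\begin{enumerate}
\item[(i)] For every $n\ge3$, some circuit $\cN$ of depth six satisfies $\|\cN(\rho^\cC_n(\varphi))-\rho^\cD_n(\psi)\|_1=\mathcal E(\varphi,\psi)$.
\item[(ii)] For every $\epsilon>0$ there is $\gamma>0$, independent of $\varphi$, $\psi$ and $n$, such that every circuit $\cN$ of depth $t\le\gamma n$ satisfies $\|\cN(\rho^\cC_n(\varphi))-\rho^\cD_n(\psi)\|_1\ge\mathcal E(\varphi,\psi)-\epsilon$.
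\end{enumerate}
In particular, $\rho^\cC(\varphi)\to\rho^\cD(\psi)$ if and only if $\psi=\varphi\circ\Lambda$ for some admissible $\Lambda$.
\end{theorem}

\begin{proof}
\step{1} We purify the input. Identify operators on $H=H_R$ with vectors of $H\otimes\overline H$, and call $\overline H$ the mirror system. An operator $1\otimes\overline u$ acts by $\xi\mapsto\xi u^*$. Let $\Psi_0=(\kappa^{\otimes n}P)^{1/2}$. Since $\kappa^{\otimes n}$ commutes with $O_c$, every operator $Z$ on $H^{\otimes n}$ satisfies
\begin{equation}\label{eq:purify}
\tr(\rho^\cC_n(\varphi)Z)=\sum_c\varphi(c)\langle\Psi_0,(Z\otimes\overline{O_c})\Psi_0\rangle.
\end{equation}
We have $\tr(\kappa P_{mm'})=\sum_xd_x\dim\Hom(m',mx)/\dim\cC=d_md_{m'}/\dim\cC$. Hence $\Psi_0=V^{\otimes n}\omega^{\otimes n}$, with the isometry $V$ on each site and the unit vector $\omega$ on each link given by
\[
V|m,m'\rangle=\sqrt{\frac{\dim\cC}{d_md_{m'}}}\,\kappa^{1/2}P_{mm'},\qquad\omega=\sum_m\frac{d_m}{\sqrt{\dim\cC}}|m,m\rangle.
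\]
The matrix elements of $V^*(1\otimes\overline{u_{\beta\alpha}})V$ are multiples of the numbers $\tr(\kappa u^*_{\beta\alpha}P_{mm'})$. By \eqref{eq:orth},
\begin{equation}\label{eq:mirror}
V^*(1\otimes\overline{u_{\beta\alpha}})V=0\qquad\text{if }\alpha,\beta\in\sB_c\text{ and }c\ne1.
\end{equation}

\step{2} We attach a linear map to a circuit. Let $\cN$ have depth $t$, and follow it by the circuit $J$ of Lemma~\ref{lem:repair} for $\cD$. Dilate every gate to an isometry, keeping its environment at one of its sites. Apply the resulting circuit, of depth $t'=t+3$, to the non-mirror half of $\Psi_0$, and call the result $\Psi$.

Let $\overline\cC$ be the complex conjugate category and $\cG=\cD\boxtimes\overline\cC$. The output and the mirror system together form a $\cG$-chain, with $O_{b\boxtimes c}=O_b\otimes\overline{O_c}$. The environments are included as multiplicity spaces of its functors. We have $P\Psi=\Psi$. Define
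\[
\Lambda_\cN(b)=\sum_c\langle\Psi,O_{b\boxtimes c}\Psi\rangle\,c.
\]
These maps are uniformly bounded. By \eqref{eq:purify},
\begin{equation}\label{eq:LambdaN}
\tr\big(J\cN(\rho^\cC_n(\varphi))J^*O_b\big)=\varphi(\Lambda_\cN(b)).
\end{equation}
Testing against the operators $J^*O_zJ$ with $\|z\|\le1$, and using Lemma~\ref{lem:repair}, we get
\begin{equation}\label{eq:lower}
\|\cN(\rho^\cC_n(\varphi))-\rho^\cD_n(\psi)\|_1\ge\|\varphi\circ\Lambda_\cN-\psi\|.
\end{equation}

\step{3} We show that $\Psi$ is a dimer state after blocking. Cut the ring into $N=\lfloor n/(2t'+1)\rfloor$ arcs of length at least $2t'+1$, and assume $N\ge3$. For each cut, collect the gates that cross it, together with all gates in their causal past. These act on the $t'$ sites on either side of the cut, and they can be applied before all the other gates. Each remaining gate acts within one arc.

In arc $i$, choose a site $j_i$ that the collected gates do not touch. Take the vectors $\omega$ on the links between $j_i$ and $j_{i+1}$. Apply $V$ on the sites strictly between these two, and then the gates collected for that cut. Call the result $\omega_i$, and let $\sR_i$ and $\sL_{i+1}$ be the supports of its marginals on the two sides of the cut. Let $V_i$ be $V$ at site $j_i$, followed by the remaining gates of arc $i$, restricted to $\sL_i\otimes\sR_i$.

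Then $\Psi=\bigotimes_iV_i\bigotimes_i\omega_i$. The range of $V_i$ is the support of the marginal of $\Psi$ on arc $i$, so its internal labels match. Thus $\Psi$ is a dimer state on the $\cG$-chain whose sites are the arcs.

We claim that $1\boxtimes c$ is broken for $c\ne1$. The corresponding operators $u_{\beta\alpha}$ on arc $i$ are multiples of a projection onto fixed end labels of the $\cD$-chain, tensored with an operator $\overline u$ on the mirror system. The projection preserves the range of $V_i$, by Proposition~\ref{prop:dimer}. It therefore suffices to show that $V_i^*(1\otimes\overline u)V_i=0$. The gates do not act on the mirror system, so they cancel in this expression. Expanding $\overline u$ into single-site operators, every term contains the factor \eqref{eq:mirror} at site $j_i$. This proves the claim.

\step{4} Let $\cN_k$ be circuits with $t_k/n_k\to0$ and $\Lambda_{\cN_k}\to\Lambda$. We show that $\Lambda$ is admissible. The numbers of arcs tend to infinity, so Theorem~\ref{thm:stabilizer} provides $\cB$, $p$, $Y$ and $v$. Duality identifies $\overline\cC$ with $\cC$ endowed with the reversed tensor product. Hence $\cB$ is a $\cD$-$\cC$-bimodule category, with $(b\boxtimes c)p=bp\bar c$, and $Y$ is a bimodule functor. Bending the strand $c$ identifies $\Hom(bp\bar c,p)$ with $\Hom(bp,pc)$, and $T_v^{b\boxtimes c}$ with $\Theta^{b,c}$. By Step~3, $p$ is free. Thus $\Lambda\in\Adm(\cD,\cC)$.

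\step{5} We conclude. If $\cN$ is the circuit that Proposition~\ref{prop:sufficient} attaches to $\Lambda$, then $\Lambda_\cN=\Lambda$ by \eqref{eq:LambdaN}. So every sequence in $\Adm(\cD,\cC)$ has the form $\Lambda_{\cN_k}$, with depth six and $n_k\to\infty$. It is bounded, and its limit points are admissible by Step~4. This proves compactness. Part (i) follows from Proposition~\ref{prop:sufficient} and \eqref{eq:isometry}.

Step~4 and boundedness also give, for every $\epsilon>0$, a $\gamma>0$ such that $\Lambda_\cN$ is within $\epsilon$ of $\Adm(\cD,\cC)$ in operator norm whenever $t\le\gamma n$. Together with \eqref{eq:lower}, this proves (ii).
\end{proof}

The argument gives no explicit value for $\gamma$. It does show that a conversion is either exact in depth six or requires linear depth even approximately. The answer does not depend on the module categories chosen in \eqref{eq:rho}.

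\subsection{Boundary states}

Define
\begin{equation}\label{eq:f}
f(\cC,\cD)=\sup_{(\cB,p)}\ \frac{\sum_{c\in\Irr\cC}d_{pc}^2}{\sum_{m\in\Irr\cB}d_m^2},
\end{equation}
where $\cB$ runs over the indecomposable $\cD$-$\cC$-bimodule categories and $p$ over their free objects.

\begin{theorem}\label{thm:boundary}
The supremum in \eqref{eq:f} is attained. For any depths $6\le t_n=o(n)$,
\[
\lim_{n\to\infty}\ \inf_{\cN\text{ of depth }t_n}\ \tfrac12\|\cN(\rho^\cC_n)-\rho^\cD_n\|_1=1-f(\cC,\cD).
\]
Moreover, $\rho^\cC\to\rho^\cD$ if and only if there is a unitary tensor functor $\cD\to\cC$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the limit is $\frac12\mathcal E(d,d)$. Every state $\psi$ on $\CC[\cD]$ is the sum of $\psi(\Omega)d$ and a positive functional supported on $1-\Omega$. Hence $\frac12\|\psi-d\|=1-\psi(\Omega)$, and we must maximize $d(\Lambda(\Omega))$ over admissible $\Lambda$.

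Since $\Theta^{b,c}$ is a contraction,
\[
d(\Lambda(\Omega))\le\frac1{\dim\cD}\sum_{b,c}d_bd_c\dim\Hom(bp,pc),
\]
with equality for the trivial defect. The right-hand side depends only on the indecomposable component of $p$, so we may assume that $\cB$ is indecomposable. View $\cB$ as a module category over $\cG=\cD\boxtimes\overline\cC$. The sum is $\sum_gd_g\dim\Hom(g,p\bar p)=d_p^2$. Furthermore, $\sum_cd_{pc}^2=d_p^2\dim\cC$, and $\sum_md_m^2=\dim\cC\dim\cD$ by (F2). So the right-hand side equals the quotient in \eqref{eq:f}. This proves the formula, and the supremum is attained by compactness.

The quotient is $1$ exactly when every simple object of $\cB$ has the form $pc$. In that case $\cB\simeq\cC$ as a right module category, and the left action is a unitary tensor functor from $\cD$ to $\End(\cC_\cC)\simeq\cC$. Conversely, such a functor makes $\cC$ a bimodule category with quotient $1$.
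\end{proof}

Borrowing a term from graph theory \cite{HN}, we call a unitary fusion category a \emph{core} if each of its unitary tensor endofunctors is an equivalence. We use the fact that a tensor functor between fusion categories of equal dimension is an equivalence if every simple object of the target occurs in its image \cite[Section~6.3]{EGNO}.

\begin{theorem}\label{thm:cores}
Every boundary state $\rho^\cC$ is in the phase of $\rho^\cK$ for a core $\cK$, which is unique up to unitary tensor equivalence and can be chosen as a fusion subcategory of $\cC$. Thus the phases of boundary states correspond bijectively to equivalence classes of cores.
\end{theorem}

\begin{proof}
Among the fusion subcategories of $\cC$ that receive a unitary tensor functor from $\cC$, choose $\cK$ of least dimension. There are functors in both directions between $\cC$ and $\cK$, so the boundary states are in the same phase. By minimality, the image of any unitary tensor endofunctor of $\cK$ generates $\cK$. It is therefore an equivalence, and $\cK$ is a core.

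If two cores give the same phase, Theorem~\ref{thm:boundary} provides functors in both directions between them. Both composites are equivalences, and hence so are the functors.
\end{proof}

Taking $\cC=\Hilb$ in Theorem~\ref{thm:boundary} gives the converse of the triviality theorem of Ref.~\cite{RGMP}. It extends the obstruction of Ref.~\cite{Sun}, for boundary states, to approximate and inhomogeneous circuits.

\begin{corollary}
The state $\rho^\cD$ is trivial if and only if $\cD$ has a unitary fiber functor, that is, if and only if it is the representation category of a finite-dimensional $C^*$-Hopf algebra. Otherwise, preparing it within a sufficiently small constant error requires depth linear in $n$.
\end{corollary}

\subsection{Examples and applications to renormalization trajectories}

\begin{example}
Let $\cC=\Hilb_G^\mu$ and $\cD=\Hilb_K^\nu$ for finite groups $G,K$ and $3$-cocycles $\mu,\nu$. Then $\rho^\cC\to\rho^\cD$ if and only if some homomorphism $h:K\to G$ satisfies $h^*[\mu]=[\nu]$.

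For a cyclic group of odd prime order $q$, automorphisms act on $H^3\cong\mathbb Z_q$ by non-zero squares. There are therefore exactly three phases, and the two non-trivial ones are incomparable.

The category $\Hilb_{\mathbb Z_4}$ is Morita equivalent to $\Hilb^\mu_{\mathbb Z_2\times\mathbb Z_2}$ for a non-trivial class $\mu$; see e.g.\ Ref.~\cite{PSZ}. The first has a trivial boundary state and the second does not. Hence the anyons of the bulk do not determine the phase of the boundary state.
\end{example}

\begin{example}
Let $\cC=\cD$ be the Fibonacci category, with $\tau\tau=1\oplus\tau$ and $d_\tau=\phi=(1+\sqrt5)/2$. The states on $\CC[\cC]$ are given by $\varphi_s(\tau)=s\in[-1/\phi,\phi]$, and $\|\varphi_s-\varphi_{s'}\|=2|s-s'|/\sqrt5$. We claim that
\begin{equation}\label{eq:fib}
\tfrac12\mathcal E(\varphi_s,\varphi_{s'})=\frac{\max\{0,\ s'-\max\{1,s\}\}}{\sqrt5}.
\end{equation}

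If $p$ is free, comparing dimensions gives $\sum_cd_c\dim\Hom(\tau p,pc)\le\phi$. Hence $\Lambda(\tau)$ is $\theta1$ or $\theta\tau$ with $|\theta|\le1$, and $\varphi_s(\Lambda(\tau))\le\max\{1,s\}$.

Conversely, direct sums of defects at a fixed object give all convex combinations of the corresponding maps. Take first $\cB=\cC\boxtimes\cC$ and $p=\tau\boxtimes1$. The trivial defect gives $\Lambda(\tau)=1$. The defect induced by an isometry $\tau\to\tau\tau$ gives the eigenvalue of $O_\tau$ on the one-dimensional space $\Hom(\tau,\tau\tau)$. This eigenvalue is $\phi$ or $-1/\phi$, and it has modulus at most $1$, so it is $-1/\phi$. Take next $\cB=\cC$ and $p=1$. The trivial defect gives $\Lambda(\tau)=\tau$. The defect $d_p^{-1/2}\bar r_p\otimes1_p$, formed over $\cG$, gives $\Lambda(\tau)=0$, since its transfer map factors through $\Hom_\cG(g,1)$. So the reachable values are exactly $[-1/\phi,\max\{1,s\}]$, which proves \eqref{eq:fib}.

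The first family of maps also works with $\Hilb$ as the input category. Thus $\rho(\varphi_s)$ is trivial precisely for $s\le1$, and the values $1<s\le\phi$ give a totally ordered continuum of phases. Continua of this kind were found in other models in Ref.~\cite{Lin}. For the boundary state, $s=\phi$, the optimal preparation error is $(\phi-1)/\sqrt5=(5-\sqrt5)/10$.

The strongly symmetric state at $s=-1/\phi$ is trivial, although Sun \cite{Sun} proved that no translation-invariant circuit prepares it for all $n$. The two statements are compatible, because our circuit contains one defect site.
\end{example}

\begin{remark}
Theorem~\ref{thm:main} also constrains the flows of Ref.~\cite{LPR} when they are started in a non-trivial phase. Let $\cN_k$ be any channels from $k$ sites to one site, such as on-site noise followed by coarse-graining. Suppose that $\cN_k^{\otimes n}(\rho^\cC_{kn}(\varphi))$ converges to $\rho^\cD_n(\psi)$ as $k\to\infty$, for every $n$. The fine-graining channels of Ref.~\cite{RGMP} produce $\rho^\cC_{kn}(\varphi)$ from $\rho^\cC_n(\varphi)$ site by site, so these operations are circuits of depth one on $n$ sites. Hence $\psi=\varphi\circ\Lambda$ for an admissible $\Lambda$. In particular, the boundary state of $\cC$ can flow to that of $\cD$ only if there is a unitary tensor functor $\cD\to\cC$.
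\end{remark}

\appendix

\section{Proofs of Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:symmetry}]
The identity $O_1=P$ follows from $T^1_{v,w}(1_m)=\langle v,w\rangle1_{m'}$ for $v,w\in\Hom(m',mX)$. The definition of $O_a$ gives $O_a=PO_aP$. The intertwining property is the naturality of \eqref{eq:transfer} in $X$.

If $M$ and $N$ are simple, \eqref{eq:traceformula} is the definition of $O_a$ combined with \eqref{eq:compose}. In general, decompose $M$ and $N$ into simple objects. Only the diagonal blocks of $v$ and $w$ contribute to either side. By additivity, the formula holds for all objects $a$.

The maps $T^a_{v,w}$ and $T^1_{v,1_a\otimes w}$ on $\Hom(aN,M)$ coincide. Hence $O_a[w]=[1_a\otimes w]$, and $O_aO_b=O_{ab}$. Bending the leg $a$ turns $T^a_{v,w}$ into $T^1_{1_{\bar a}\otimes v,w}$ on $\Hom(N,\bar aM)$. Taking traces gives $\langle[v],O_a[w]\rangle=\langle O_{\bar a}[v],[w]\rangle$, so $O_a^*=O_{\bar a}$.
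\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:orth}]
Fix $l,m\in\Irr\cM$ and $l',m'\in\Irr\cM'$. The operators $u_{\beta\alpha}$ with $\alpha:al\to m$ and $\beta:al'\to m'$ preserve $x$ and map the labels $(l,l')$ to $(m,m')$. We compare the two fusion-tree bases of $\Hom(l',l\bar mm')$, using the inner product given by $\Tr$.

Let $v$ and $w$ run over orthonormal bases of $\Hom(m',mx)$ and $\Hom(l',lx)$, and bend $v^*$ to $\check v:x\to\bar mm'$. The vectors $(1_l\otimes\check v)w$ form an orthogonal basis, with squared norms $d_{l'}d_{m'}/d_x$.

Next, bend $\alpha^*$ to $\check\alpha:\bar a\to l\bar m$ and $\beta$ to $\check\beta:l'\to\bar am'$. The vectors $(\check\alpha\otimes1_{m'})\check\beta$ form a second orthogonal basis, with squared norms $1/d_a$.

The inner product of a vector of the second basis with one of the first is the closed tetrahedral diagram with vertices $\beta^*,v^*,\alpha,w$. By (F1), it equals $\langle v,u_{\beta\alpha}w\rangle$. Therefore the matrix
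\[
\sqrt{\frac{d_ad_x}{d_{l'}d_{m'}}}\ \langle v,u_{\beta\alpha}w\rangle,
\]
with rows $(a,\alpha,\beta)$ and columns $(x,v,w)$, is unitary. Its invertibility shows that the $u_{\beta\alpha}$ form a basis, and the orthonormality of its rows is \eqref{eq:orth}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGW} X.~Chen, Z.-C.~Gu and X.-G.~Wen. Classification of gapped symmetric phases in one-dimensional spin systems. \emph{Phys. Rev. B} 83:035107, 2011.

\bibitem{CE} M.-D.~Choi and E.~G.~Effros. Injectivity and operator spaces. \emph{J. Funct. Anal.} 24:156--209, 1977.

\bibitem{CPSV} J.~I.~Cirac, D.~P\'erez-Garc\'ia, N.~Schuch and F.~Verstraete. Matrix product density operators: renormalization fixed points and boundary theories. \emph{Ann. Phys.} 378:100--149, 2017.

\bibitem{CP} A.~Coser and D.~P\'erez-Garc\'ia. Classification of phases for mixed states via fast dissipative evolution. \emph{Quantum} 3:174, 2019.

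\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik. \emph{Tensor Categories}. American Mathematical Society, 2015.

\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik. On fusion categories. \emph{Ann. of Math.} 162:581--642, 2005.

\bibitem{EJ} D.~E.~Evans and C.~Jones. An operator algebraic approach to fusion category symmetry on the lattice. arXiv:2507.05185.

\bibitem{Fei} A.~Feiguin et al. Interacting anyons in topological quantum liquids: the golden chain. \emph{Phys. Rev. Lett.} 98:160409, 2007.

\bibitem{GLM} J.~Garre-Rubio, L.~Lootens and A.~Moln\'ar. Classifying phases protected by matrix product operator symmetries using matrix product states. \emph{Quantum} 7:927, 2023.

\bibitem{HN} P.~Hell and J.~Ne\v{s}et\v{r}il. The core of a graph. \emph{Discrete Math.} 109:117--126, 1992.

\bibitem{JP} C.~Jones and D.~Penneys. Operator algebras in rigid $C^*$-tensor categories. \emph{Commun. Math. Phys.} 355:1121--1188, 2017.

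\bibitem{LPR} L.~Le-Nestour, D.~P\'erez-Garc\'ia and A.~Ruiz-de-Alarc\'on. Renormalization flows for 1D mixed states and a quantum Goursat lemma. arXiv:2607.08568.

\bibitem{LCW} L.~A.~Lessa, M.~Cheng and C.~Wang. Mixed-state quantum anomaly and multipartite entanglement. \emph{Phys. Rev. X} 15:011069, 2025.

\bibitem{LSL} L.~A.~Lessa, S.~Sang, T.-C.~Lu, T.~H.~Hsieh and C.~Wang. Higher-form anomaly and long-range entanglement of mixed states. arXiv:2503.12792.

\bibitem{LW} M.~A.~Levin and X.-G.~Wen. String-net condensation: a physical mechanism for topological phases. \emph{Phys. Rev. B} 71:045110, 2005.

\bibitem{Lin} Linear interpolation of many-body quantum states needs a long-range quantum channel. Preprint, arXiv:2612.11887.

\bibitem{Liu} Y.~Liu. Establishing mixed-state phase equivalence beyond renormalization fixed points. arXiv:2605.04159.

\bibitem{LMS} Y.~Liu, A.~Moln\'ar, X.-Q.~Sun, F.~Verstraete, K.~Kato and L.~Lootens. Trading mathematical for physical simplicity: bialgebraic structures in matrix product operator symmetries. arXiv:2509.03600.

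\bibitem{LR} R.~Longo and J.~E.~Roberts. A theory of dimension. \emph{K-Theory} 11:103--159, 1997.

\bibitem{MRG} A.~Moln\'ar, A.~Ruiz-de-Alarc\'on, J.~Garre-Rubio, N.~Schuch, J.~I.~Cirac and D.~P\'erez-Garc\'ia. Matrix product operator algebras I: representations of weak Hopf algebras and projected entangled pair states. arXiv:2204.05940.

\bibitem{NYp} S.~Neshveyev and M.~Yamashita. Poisson boundaries of monoidal categories. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50:927--972, 2017.

\bibitem{NYm} S.~Neshveyev and M.~Yamashita. Categorically Morita equivalent compact quantum groups. \emph{Doc. Math.} 23:2165--2216, 2018.

\bibitem{Oga} Y.~Ogata. A note on invariants of mixed-state topological order in 2D. arXiv:2601.09909.

\bibitem{Ost} V.~Ostrik. Module categories, weak Hopf algebras and modular invariants. \emph{Transform. Groups} 8:177--206, 2003.

\bibitem{PSZ} S.~D.~Pace, S.~Sch\"afer-Nameki and C.~Zhang. The SymTFT and quantum phases of matter. arXiv:2611.21715.

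\bibitem{Petz} D.~Petz. A dual in von Neumann algebras with weights. \emph{Quart. J. Math.} 35:475--483, 1984.

\bibitem{RGMP} A.~Ruiz-de-Alarc\'on, J.~Garre-Rubio, A.~Moln\'ar and D.~P\'erez-Garc\'ia. Matrix product operator algebras II: phases of matter for 1D mixed states. \emph{Lett. Math. Phys.} 114:43, 2024.

\bibitem{SLM} S.~Sang, L.~A.~Lessa, R.~S.~K.~Mong, T.~Grover, C.~Wang and T.~H.~Hsieh. Mixed-state phases from local reversibility. arXiv:2507.02292.

\bibitem{SPC} N.~Schuch, D.~P\'erez-Garc\'ia and J.~I.~Cirac. Classifying quantum phases using matrix product states and projected entangled pair states. \emph{Phys. Rev. B} 84:165139, 2011.

\bibitem{Sun} X.-Q.~Sun. Anomalous matrix product operator symmetries and 1D mixed-state phases. arXiv:2504.16985.

\bibitem{WWD} R.~Wen, A.~Warman, F.~Divi, D.~V.~Else and S.~Sch\"afer-Nameki. Mixed-state and gapless topological phases: a unified framework. arXiv:2612.02573.

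\end{thebibliography}

\end{document}
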